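\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage{indentfirst}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cO}{{\cal O}}
\newcommand{\ad}{{\dot\alpha}}
\newcommand{\bd}{{\dot\beta}}
\newcommand{\gd}{{\dot\gamma}}
\newcommand{\dd}{{\dot\delta}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\rd}{{\rm d}}
\newcommand{\ri}{{\rm i}}
\newcommand{\Ups}{\Upsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\Large\bf Superconformal self-couplings and regular\\[1mm]
Fayet-Iliopoulos terms for any compact gauge group}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine which nonlinear Lagrangians $L(F,D)$ for $\cN=1$ vector multiplets have an off-shell completion in supergravity with non-singular fermionic terms. The gauge group is any compact connected Lie group, and $L$ is a smooth function of the field invariants, analytic near the BPS configurations. A completion exists if and only if the holomorphic part of $L$ near these configurations is of Yang-Mills form. We construct it in superspace and show that it can be chosen superconformal whenever $L$ is scale invariant, even if the auxiliary fields vanish. This extends Kuzenko's superconformal self-couplings and generalised Fayet-Iliopoulos terms from a single Abelian multiplet to all such gauge groups, and classifies their bosonic sectors.
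\end{abstract}

In 2019 Kuzenko \cite{K19} introduced two families of locally supersymmetric invariants for an Abelian vector multiplet whose auxiliary field $D$ has no zeros. The first consists of superconformal self-couplings and is labelled by a real function $\cH$. The second, labelled by a real function $\cG$, consists of generalised Fayet-Iliopoulos (FI) terms and contains those of \cite{CFTVP,K18}. With the conformal compensator set to unity, the bosonic Lagrangian is
\begin{equation}
L=\frac14(u+\bar u)+u\bar u\Big\{\frac{\cH(z,\bar z)}{4D^2}-\xi\,\frac{\cG(z,\bar z)}{D^3}\Big\}~,
\qquad u=D^2-2F^2~,\quad z=\frac{u}{D^2}~,
\label{old}
\end{equation}
where $F^2=F^{\alpha\beta}F_{\alpha\beta}$. Bandos, Lechner, Sorokin and Townsend \cite{BLST} later gave a prescription which supersymmetrises an arbitrary $L(F,D)$ in the region $u\neq0$. The supersymmetric ModMax theory \cite{BLST,K21} is superconformal in that region with no condition on $D$, and further duality-invariant superconformal models were found in \cite{KS}. Related $\cN=2$ constructions are given in \cite{ADFT,Dav}.

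These $\cN=1$ results leave two problems open. First, their super-Weyl invariance rests on the identity $W_\alpha W_\beta W_\gamma=0$ for the spinor field strength, which fails as soon as the gauge group has more than one generator. Second, many of the actions, including that of \cite{CFTVP}, contain fermionic terms which are singular at $u=0$, although the bosonic Lagrangian is smooth there. One would like to know when a different choice of fermionic terms removes the singularity. In this note we solve both problems.

Let $G$ be a compact connected Lie group of dimension $n$, and let $I,J,K$ label an orthonormal basis of its Lie algebra. The vector multiplets are described by covariantly chiral field strengths $W^I_\alpha$ with $\cD^\alpha W^I_\alpha=\bar\cD_\ad\bar W^{I\ad}$.\footnote{Our conventions are those of \cite{Ideas,K19}. The facts we need about curved superspace are listed in Appendix~\ref{appA}. The same letter is used for a superfield and for its lowest component when no confusion can arise.} Their bosonic components form the $2\times2$ matrices
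\begin{equation}
(X^I)_\alpha{}^\beta:=\cD_\alpha W^{I\beta}=D^I\delta_\alpha^\beta+(f^I)_\alpha{}^\beta~,
\qquad \tr f^I=0~,
\end{equation}
where $f^I_{\alpha\beta}=2\ri F^I_{\alpha\beta}$ in the absence of fermions. We also write $\tilde X^I:=D^I-f^I$. The polynomial Lorentz invariants are generated by $D^I$, by
\begin{equation}
u^{IJ}:=\frac12\tr(\tilde X^IX^J)=D^ID^J-2F^{I\alpha\beta}F^J_{\alpha\beta}~,
\qquad v^{IJK}:=\tr(f^If^Jf^K)~,
\label{uv}
\end{equation}
and by the conjugates of \eqref{uv}. Here $u$ is symmetric and $v$ is totally antisymmetric. We collect them in a complex vector $q=(q^i)=(u,v)$ with $G$-invariant norm $|q|^2=q^i\bar q^i$. For $n\geq3$ these invariants obey relations, and we call a pair $(D,q)$ \emph{attainable} if it comes from some $X$.

The locus $q=0$ is special. The gaugino variation is proportional to $\epsilon^\alpha X^I_{\alpha\beta}$. If it vanishes for $\epsilon^\alpha=(1,0)$, then each $f^I$ is triangular with diagonal $(-D^I,D^I)$, and so
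\begin{equation}
X^I_{1\beta}=0\quad\Longrightarrow\quad q=0~.
\label{q0}
\end{equation}
In particular, for any real $b^I$ the point $(D,q)=(b,0)$ is attained by the BPS configuration
\begin{equation}
X_b:\qquad D^I=b^I~,\qquad f^I=-b^I\sigma_3~.
\label{Xb}
\end{equation}
It describes a constant magnetic field along the generator $b$, equal in magnitude to the auxiliary field.

We consider bosonic Lagrangians
\begin{equation}
L(F,D)=\ell(D,q,\bar q)~,
\label{class}
\end{equation}
where $\ell$ is a smooth real $G$-invariant function on a $G$-invariant open subset $\Omega$ of the space of all pairs $(D,q)$. We assume that $\ell$ is real analytic near the points $(b,0)$ with $b$ in
\begin{equation}
\cB:=\{\,b:\ (b,0)\in\Omega\,\}~.
\end{equation}
Near these points $q$ and $\bar q$ may be treated as independent variables. The set $\cB$ may be empty or disconnected, and no weak-field expansion is assumed.

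By a \emph{regular completion} of $L$ we mean an action for the vector multiplets coupled to old minimal supergravity, with a $G$-neutral chiral compensator $S_0$, which is invariant under the standard off-shell transformations and has two further properties.
\begin{itemize}
\item Its component Lagrangian is gauge invariant, involves finitely many derivatives, and is a polynomial in the fermions. The coefficients are smooth whenever the invariants of $X/|S_0|^2$ lie in $\Omega$.
\item In flat superspace, for vanishing gauginos and constant $S_0=s$, this Lagrangian equals $|s|^4L(F/|s|^2,D/|s|^2)$. The dependence on $s$ is the one dictated by the super-Weyl weights.
\end{itemize}
The completion is \emph{superconformal} if it is independent of $S_0$. We do not require it to be a superspace integral. Our main result consists of three statements.
\begin{enumerate}
\item \emph{The Lagrangian \eqref{class} has a regular completion if and only if, for each $b\in\cB$, there is a constant symmetric matrix $\tau_{IJ}$ such that}
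\begin{equation}
\ell(D,q,0)=\frac14\,\tau_{IJ}\,u^{IJ}
\qquad\text{\emph{for all attainable $(D,q)$ near $(b,0)$.}}
\label{crit}
\end{equation}
\item \emph{If \eqref{crit} holds, a completion is given by the action \eqref{action} below. This action is defined in any off-shell supergravity.}
\item \emph{If, in addition, $L$ and its domain are scale invariant, $L(\lambda F,\lambda D)=\lambda^2L(F,D)$ for $\lambda>0$, then $L$ has a regular superconformal completion.}
\end{enumerate}
The polynomials $u^{IJ}$ with $I\leq J$ are linearly independent, so \eqref{crit} determines $\tau_{IJ}$ uniquely. Thus $\tau_{IJ}(b)$ is a locally constant $G$-covariant function on $\cB$. Since $G$ is connected, each of its values is an invariant tensor.

We begin with the construction. Suppose that \eqref{crit} holds. Choose a $G$-invariant neighbourhood $\cO\subset\Omega$ of $\cB\times\{0\}$ which is a union of sets $\{|D-b|<r_b,\ |q|<r_b\}$. Each radius $r_b$ is taken so small that \eqref{crit} holds on the set and $\ell$ is holomorphic in independent $q,\bar q$ of norm less than $r_b$. Let $\eta$ be a smooth real $G$-invariant function on $\Omega$ which is supported in $\cO$ and equals $1$ near $\cB\times\{0\}$. Then
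\begin{equation}
H_{ij}:=\eta\int_0^1\!\rd\lambda\int_0^1\!\rd\mu\,
\frac{\pa^2\ell}{\pa q^i\pa\bar q^j}(D,\lambda q,\mu\bar q)
+(1-\eta)\,\ell\,\frac{\bar q^iq^j}{|q|^4}
\label{H}
\end{equation}
is a smooth, Hermitian and $G$-covariant matrix on $\Omega$. Contracting the double integral with $q^i\bar q^j$ gives
\[
\ell(D,q,\bar q)-\ell(D,q,0)-\ell(D,0,\bar q)+\ell(D,0,0)~.
\]
At attainable points the last three terms are fixed by \eqref{crit} and its conjugate, with $\ell(D,0,0)=0$. Hence
\begin{equation}
L=\frac14\big(t_{IJ}u^{IJ}+\bar t_{IJ}\bar u^{IJ}\big)+H_{ij}\,q^i\bar q^j~,
\qquad t_{IJ}:=\eta\,\tau_{IJ}(D)~.
\label{decomp}
\end{equation}
The function $t_{IJ}$, extended by zero outside $\cO$, is smooth on $\Omega$ and locally constant near $q=0$.

To lift \eqref{decomp} to superspace, let $\Ups$ be a positive gauge-invariant scalar of super-Weyl weight $(1,1)$. Examples are $\bar S_0S_0$, its K\"ahler-invariant version $\bar S_0\,{\rm e}^{-K/3}S_0$, and the linear compensator of new minimal supergravity. The superfield $D^I$ is primary of weight $(1,1)$, whereas \eqref{dX} gives
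\begin{equation}
\delta_\sigma f^I_{\alpha\beta}=(\sigma+\bar\sigma)f^I_{\alpha\beta}
+2\,\cD_{(\alpha}\sigma\,W^I_{\beta)}~.
\label{df}
\end{equation}
For $n=1$ the last term is annihilated by a factor $W^2$ in the action. For $n>1$ it has to be cancelled, and we use the super-Weyl inert superfields
\begin{equation}
\bm D^I:=\Ups^{-1}D^I~,\qquad
\bm f^I_{\alpha\beta}:=\Ups\,\cD_{(\alpha}\big(\Ups^{-2}W^I_{\beta)}\big)~.
\end{equation}
Let $\bm q$ denote the invariants \eqref{uv} formed from $\bm D$ and $\bm f$. We write $\approx$ for equality modulo terms containing a Grassmann-odd superfield, so that $\bm f\approx f/\Ups$.

Next we need potentials for the $\bm q^i$. Set $\Delta:=-\frac14(\cD^2-4\bar R)$. For odd superfields $A$ and $B$ one has $\Delta(AB)\approx\frac12\cD^\alpha A\,\cD_\alpha B$. Since $\cD^\alpha W^I_\gamma=-(\tilde X^I)_\gamma{}^\alpha$, this gives
\begin{equation}
\Delta\big(W^I_\gamma W^{J\delta}\big)\approx-\frac12(\tilde X^IX^J)_\gamma{}^\delta~.
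\label{WW}
\end{equation}
Define $\omega^i=(\omega^{IJ},\omega^{IJK})$ by
\begin{equation}
\omega^{IJ}:=\Ups^{-2}\,W^{I\alpha}W^J_\alpha~,\qquad
\omega^{IJK}:=2\Ups^{-2}\,W^{[I}_\gamma\,W^{J\,\delta}\,(\bm f^{K]})_\delta{}^\gamma~,
\end{equation}
where the brackets antisymmetrise the three gauge indices with unit weight. These scalars are primary of weight $(1,-2)$. Using \eqref{WW} and the identity $\tr(\tilde X^{[I}X^Jf^{K]})=-v^{IJK}$, we obtain
\begin{equation}
\Delta\omega^i\approx\bm q^i~.
\label{pot}
\end{equation}

The last ingredient is a chiral superfield whose bosonic part is $t_{IJ}$. We define
\begin{equation}
T_{IJ}:=\frac{\bar\Delta\big(t_{IJ}(\bm D,\bm q,\bar{\bm q})\,\Xi\big)}{\bar\Delta\,\Xi}~,
\qquad \Xi:=\bm q^i\bar\omega^i~.
\label{T}
\end{equation}
Since $\Xi$ has weight $(-2,1)$, the numerator and denominator are covariantly chiral and super-Weyl inert. By \eqref{pot}, $\bar\Delta\Xi\approx|\bm q|^2$, so \eqref{T} is smooth wherever $q\neq0$. Near $q=0$ the function $t_{IJ}$ is a constant invariant tensor, and the quotient is exactly equal to this constant. Therefore $T_{IJ}$ extends smoothly across $q=0$, and $T_{IJ}\approx t_{IJ}$ everywhere.

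The required action is
\begin{align}
S[W;\Ups]={}&\Big\{\frac14\int\rd^4x\,\rd^2\theta\,\cE\,T_{IJ}\,W^{I\alpha}W^J_\alpha+{\rm c.c.}\Big\}
\nonumber\\
&+\int\rd^4x\,\rd^2\theta\,\rd^2\bar\theta\,E\,\Ups^2\,
\omega^i\bar\omega^j\,H_{ij}(\bm D,\bm q,\bar{\bm q})~.
\label{action}
\end{align}
The two integrands are gauge invariant and have weights $(3,0)$ and $(1,1)$, so the action is super-Weyl invariant. They are smooth on the whole domain, and hence so is the component Lagrangian.

The bosonic sector is easily found. The chiral integrand has two explicit odd factors and the real one has four. A term without fermions arises only if each spinor derivative supplied by the measure acts on a different one of these factors. By \eqref{pot} and \eqref{decomp}, the result is
\begin{equation}
\Ups^2\Big\{\frac14\big(t_{IJ}\bm u^{IJ}+{\rm c.c.}\big)+H_{ij}\bm q^i\bar{\bm q}^j\Big\}
\approx\Ups^2L\big(F/\Ups,D/\Ups\big)~.
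\label{bos}
\end{equation}
Taking $\Ups=\bar S_0S_0$ proves statement 2 and the sufficiency of \eqref{crit}. If $\tau_{IJ}$ takes the same value throughout $\cB$, one may first subtract the corresponding Yang-Mills Lagrangian from $L$. The chiral term in \eqref{action} is then just the standard one, with $T_{IJ}=\tau_{IJ}$.

Now let $L$ be scale invariant. The right-hand side of \eqref{bos} no longer depends on $\Ups$, although the fermionic terms in general do. It therefore suffices to build a compensator from the vector multiplets themselves. If $|D|:=(D^ID^I)^{1/2}$ has no zeros, as in \cite{K19}, we may take $\Ups=|D|$. This choice excludes the configurations with $D=0$, which are the relevant ones in ModMax-like theories. To include them, consider
\begin{equation}
\rho:=\big(|D|^4+u^{IJ}\bar u^{IJ}\big)^{1/4}~.
\label{rho}
\end{equation}
By \eqref{vv}, $\rho$ vanishes only when $(D,q)=0$. It is not primary, but in Appendix~\ref{appB} we construct from $W^I_\alpha$ a local, real and gauge-invariant superfield $\Ups_W$ which is smooth for $\rho>0$ and obeys
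\begin{equation}
\delta_\sigma\Ups_W=(\sigma+\bar\sigma)\Ups_W~,\qquad \Ups_W\approx\rho~.
\label{UW}
\end{equation}
If $0\notin\Omega$, then $S[W;\Ups_W]$ is a regular superconformal completion of $L$. If $0\in\Omega$, smoothness and homogeneity make $L$ a quadratic polynomial. In that case \eqref{crit} leaves only the Yang-Mills Lagrangian, whose usual completion is superconformal. This proves statement 3.

We turn to the necessity of \eqref{crit}. Suppose that a regular completion exists and fix $b\in\cB$. Restrict the action to flat superspace and, for the moment, set $S_0=1$. Let $Q$ be the rigid supersymmetry generator which acts on covariant fields as $\cD_1$. Denoting the gauginos by $\psi_\alpha$ and the gauge-covariant spacetime derivative by $\nabla_{\alpha\ad}$, we have
\begin{gather}
Q\psi_\beta=X_{1\beta}~,\qquad Q\bar\psi_\bd=0~,\qquad QX_{1\beta}=0~,\nonumber\\
Q\bar X_{\ad\bd}\propto\nabla_{1\ad}\bar\psi_\bd~,\qquad
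QX_{22}\propto\nabla_2{}^{\bd}\bar\psi_\bd~,
\end{gather}
with non-zero constants of proportionality. Here $X_{\alpha\beta}=f_{\alpha\beta}-\ve_{\alpha\beta}D$, and $\bar X_{\ad\bd}$ is its conjugate. The seven quantities $X_{11},X_{12},X_{22},\bar X_{\ad\bd}$ form a basis of the complex linear functions of $(F,D)$, and we use them as the arguments of $L$.

Consider the terms in the $Q$-variation of the action which are linear in $\bar\psi$ and contain no other fermions. They come from varying $L$, and from varying $\psi$ in the terms bilinear in $\psi$ and $\bar\psi$. After integration by parts, invariance gives the identity
\begin{equation}
\nabla_{1\ad}\frac{\pa L}{\pa\bar X^I_{\ad\bd}}
+\kappa\,\nabla_2{}^{\bd}\frac{\pa L}{\pa X^I_{22}}
=\sum_k C_{IJ}^{\bd\gamma\,a_1\dots a_k}\,\nabla_{a_1}\cdots\nabla_{a_k}X^J_{1\gamma}~,
\label{ward}
\end{equation}
where $\kappa$ is a constant and the sum is finite. All that we know about the coefficients $C$ is that they are smooth functions of the bosonic fields and finitely many of their derivatives.

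We evaluate \eqref{ward} on complex deformations of $X_b$. Let $V^{(b)}_{\alpha\ad}$ be a gauge potential for \eqref{Xb} which points along $b$ and vanishes at $x=0$. For an arbitrary complex field $a_\ad(x)$ in the adjoint representation, with $a_\ad(0)=0$, put
\begin{equation}
V_{1\ad}=V^{(b)}_{1\ad}~,\qquad V_{2\ad}=V^{(b)}_{2\ad}+\lambda\,a_\ad~,\qquad D=-f_{12}~.
\label{family}
\end{equation}
Recall that $F_{\alpha\ad,\beta\bd}=2\ve_{\alpha\beta}\bar F_{\ad\bd}+2\ve_{\ad\bd}F_{\alpha\beta}$, with $\ve_{12}=-1$. The component $f_{11}$ depends only on $V_{1\ad}$, so it remains zero. Thus the two derivatives $\nabla_{1\ad}$ are undeformed and commute with each other. We find, exactly in $\lambda$ and for any gauge group,
\begin{equation}
X_{1\beta}=0~,\qquad
\bar X_{\ad\bd}=\ri F_{1\ad,2\bd}=(\bar X_b)_{\ad\bd}+\ri\lambda\,\nabla_{1\ad}a_\bd~.
\label{onfamily}
\end{equation}

The use of complex fields needs justification, since the $C$'s need not be analytic. At $x=0$, eq.~\eqref{ward} is an identity between smooth functions of finitely many real variables, namely $V$, $D$ and their derivatives. Expand both sides in Taylor series about the real configuration $X_b$. The resulting identity of formal power series remains true when the increments are replaced by complex multiples of $\lambda$, as in \eqref{family}. Each factor $\nabla\cdots\nabla X_{1\gamma}$ is a polynomial in these variables which vanishes on \eqref{family}. Hence the left-hand side of \eqref{ward} vanishes to all orders in $\lambda$. Being analytic, it vanishes for small $\lambda$.

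By \eqref{q0}, the restriction of $L$ to the subspace $X_{1\beta}=0$ is
\begin{equation}
\Lambda(\bar X):=\ell(D,0,\bar q)~.
\end{equation}
It does not depend on $X_{22}$, so the second term on the left of \eqref{ward} drops out. Writing $M=(I,\bd)$ and $N=(J,\dd)$, we are left with
\begin{equation}
\frac{\pa^2\Lambda}{\pa\bar X_{\ad M}\,\pa\bar X_{\gd N}}\,\nabla_{1\ad}\nabla_{1\gd}\,a_N=0~.
\end{equation}
At $x=0$ the quantities $\nabla_{1\ad}a_N$ and $\nabla_{1(\ad}\nabla_{1\gd)}a_N$ can be prescribed independently. It follows that, in a complex neighbourhood of $\bar X_b$,
\begin{equation}
\frac{\pa^2\Lambda}{\pa\bar X_{\ad M}\,\pa\bar X_{\gd N}}
+\frac{\pa^2\Lambda}{\pa\bar X_{\gd M}\,\pa\bar X_{\ad N}}=0~.
\label{hess}
\end{equation}
The third derivatives of $\Lambda$ are then totally antisymmetric in three dotted indices, and therefore vanish. So $\Lambda$ is a polynomial of degree at most two, whose Hessian is $\ve^{\ad\gd}$ times an antisymmetric matrix in $M,N$. Since $\Lambda$ is invariant under $\mathsf{SL}(2,\mathbb C)$ acting on the dotted indices, this matrix is $\ve^{\bd\dd}$ times a symmetric matrix in $I,J$, and the linear term involves only $D^I$. We conclude that
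\begin{equation}
\Lambda=c+\xi_ID^I+\frac14\,\bar\tau_{IJ}\,\bar u^{IJ}~,
\label{rigid}
\end{equation}
with constant coefficients.

So far only rigid supersymmetry has been used. Now restore the compensator, with components $s$, $\zeta_\alpha$ and auxiliary field $m$, keeping superspace flat. Consider the terms in the $Q$-variation of the action which are linear in $\zeta$, on the real background $X=X_b$, $s=1$, $m=0$. The variations $Q\psi_\beta=X_{1\beta}$, $Q\zeta\propto m$ and $Q\bar\zeta\propto\pa\bar s$ all vanish on this background. The only boson whose variation contains $\zeta$ is $s$, with $Qs=\zeta_1$. Hence the variational derivative of the action with respect to $s$ vanishes.

Terms in the Lagrangian with derivatives of $s$ contribute to this variational derivative the divergence of a gauge-invariant local expression. Such an expression is constant on our background, so they drop out. Since $\bar u=0$ on \eqref{Xb}, we obtain from \eqref{rigid}
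\begin{equation}
0=\frac{\pa}{\pa s}\Big\{|s|^4c+|s|^2\xi_Ib^I\Big\}\Big|_{s=1}=2c+\xi_Ib^I~.
\end{equation}
The same relation holds, with the same constants, at all nearby values of $b$. Therefore $c=0$ and $\xi_I=0$. Complex conjugation of \eqref{rigid} now gives \eqref{crit} for the invariants of every $X$ near $X_b$. Appendix~\ref{appC} shows that these include all attainable pairs near $(b,0)$. This completes the proof of statement 1.

The argument has two immediate extensions. In rigid supersymmetry it stops at \eqref{rigid}. If $\cB$ is connected, then $c$ is a real constant and $\xi_I$ is a real invariant vector. Both can be realised, the latter by the standard FI term. For connected $\cB$ the rigid criterion is thus \eqref{crit} with $c+\xi_ID^I$ added on the right.

For Abelian $G$, the condition \eqref{crit} remains necessary even if the bosonic Lagrangian may contain additional smooth terms which vanish for constant $F$ and $D$. Indeed, every monomial in the Taylor series of their contribution to \eqref{ward} contains at least two derivatives acting on $X$. Replacing $a(x)$ by $\mu^{-1}a(\mu x)$ and keeping the terms linear in $\mu$ leads again to \eqref{hess}, and the rest of the proof is unchanged. In this case \eqref{crit} constrains the constant-field limit of a regular action with any finite number of derivatives.

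Let us apply these results to a single Abelian multiplet. Then $v$ is absent and every pair $(D,u)$ is attainable. On the domain $D>0$, the criterion says that
\begin{equation}
L=\frac14(\tau u+\bar\tau\bar u)+u\bar u\,H(D,u,\bar u)~,
\label{abelian}
\end{equation}
with $H$ smooth and analytic near $u=0$. For $L$ homogeneous of degree two this is the first family in \eqref{old}, with a general complex gauge coupling. For $L$ homogeneous of degree one we must have $\tau=0$, and this is the second family. In both cases $\cH$ and $\cG$ must be analytic at $z=0$. With this restriction, the two families of \cite{K19} contain every Lagrangian \eqref{class} of these degrees which has a regular completion.

The model of \cite{CFTVP} has $L=\frac14(u+\bar u)-\xi D$ and violates \eqref{crit} at every $b$. No choice of fermionic terms or derivative corrections can make it regular at any configuration \eqref{Xb}, as long as the $R$-symmetry is not gauged. This includes the configuration in which $D=\xi$ solves its equation of motion and the magnetic field has magnitude $|\xi|$.

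This obstruction concerns the off-shell Lagrangian, and it can be avoided if one prescribes only the result of eliminating $D$. Let $\mathfrak L$ be any real analytic function of $F^2$ and $\bar F^2$, and define
\begin{gather}
L=\big[1-(1-r)^3\big]\,\mathfrak L+\frac r2\,(D-D_0)^2~,\nonumber\\
D_0:=\big(1+4F^2\bar F^2\big)^{1/4}~,\qquad r:=\frac{u\bar u}{|D_0^2-2F^2|^2}~.
\label{onshell}
\end{gather}
Since $D_0^2>2|F^2|$, this $L$ is analytic for all $F$ and $D$, and it has the form \eqref{abelian} with $\tau=0$. Moreover, $L=\mathfrak L+\frac12(D-D_0)^2+O\big((D-D_0)^3\big)$. Thus $D=D_0$ is a non-degenerate solution of the auxiliary field equation, though not the only solution, and on it $L=\mathfrak L$ and $u\neq0$ for every $F$. The choice $\mathfrak L=-\frac12(F^2+\bar F^2)-\frac12\xi^2$ reproduces the Maxwell term and the positive vacuum energy of \cite{CFTVP} from an action which is regular at all field strengths.

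If $\cB$ is disconnected, $\tau_{IJ}$ may differ between its components. A superconformal example with $n=1$ is
\begin{equation}
L=\frac{D}{4\rho}\,(u+\bar u)~,\qquad \Omega=\{(D,u)\neq0\}~,\qquad \tau(b)={\rm sgn}\,b~.
\end{equation}
It cannot be written as \eqref{abelian} with a single $\tau$. Such models are the reason for the composite coupling \eqref{T}.

For a general gauge group, \eqref{crit} imposes no condition if $\Omega$ avoids $q=0$. Take any scale-invariant Lagrangian $\mathfrak L(F)$ which is a smooth $G$-invariant function of the invariants \eqref{uv} at $D=0$, away from $q=0$. Following the prescription of \cite{BLST}, restore $D$ by the replacement $-2F^{I\alpha\beta}F^J_{\alpha\beta}\to u^{IJ}$. The resulting $L$ is even in $D$, so $D=0$ solves the auxiliary field equation. Hence \emph{every such conformal gauge theory, Abelian or not, has a superconformal extension}. An example is the Yang-Mills analogue of the supersymmetric ModMax theory, with
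\begin{equation}
L=\frac14\cosh\gamma\,\big(u^{II}+\bar u^{II}\big)
+\frac12\sinh\gamma\,\sqrt{u^{IJ}\bar u^{IJ}}~.
\end{equation}

Once BPS configurations are included, the criterion becomes restrictive. Let $c_{IJK}$ be the structure constants of a non-Abelian group. On the domain $D\neq0$, the Lagrangian $|c_{IJK}v^{IJK}|^2/|D|^4$ has a regular superconformal completion, while ${\rm Re}(c_{IJK}v^{IJK})/|D|$ has none. The regular generalised FI terms are the solutions of \eqref{crit} which are homogeneous of degree one, and all of them have $\tau_{IJ}=0$. The simplest is $-\xi\,u^{IJ}\bar u^{IJ}/|D|^3$, which reduces to $-\xi|D|$ for $F=0$ and exists even for semisimple $G$.

Several earlier results are related to the criterion \eqref{crit}. Near the origin of field space it agrees with the familiar structure of supersymmetric nonlinear electrodynamics \cite{DP,CF} and with Brandt's cohomological classification of supergravity invariants \cite{Brandt}. Those analyses concern Lagrangians with an expansion in powers of the field strengths, which nonlinear superconformal models do not have. It was shown in \cite{CNS,GSS} that large families of Born-Infeld-like superspace actions have the same BPS equations as the quadratic theory. Our necessity proof can be viewed as a version of that observation which assumes no form for the action.

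The proof also borrows two known ideas. Supersymmetric Lagrangians reduce to topological terms on complex supersymmetric backgrounds, see e.g.\ \cite{ACM}, and \eqref{hess} is the classical condition for a null Lagrangian \cite{BCO}. Finally, the vanishing of $\xi_I$ parallels the obstruction to coupling the standard FI term to supergravity \cite{BFNS,KSe}. Here it holds for arbitrary fermionic terms and at each BPS configuration separately.

To summarise, we have shown that \eqref{crit} is necessary and sufficient for a Lagrangian \eqref{class} to have a regular completion, for any compact connected gauge group. The completion is given by \eqref{action}, and the composite compensator \eqref{UW} makes it superconformal in the scale-invariant case. We have classified bosonic Lagrangians only, and two completions of the same $L$ may differ in their fermionic terms. It remains to determine which of the new models are causal and which of the Abelian ones are duality invariant.

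\appendix
\numberwithin{equation}{section}

\section{Super-Weyl transformations}\label{appA}

We use the Grimm-Wess-Zumino geometry as presented in \cite{Ideas}, with the Yang-Mills connection included in the covariant derivatives. For a covariantly chiral parameter $\sigma$, the super-Weyl transformations \cite{HT} act as
\begin{equation}
\delta_\sigma\cD_\alpha=\big(\bar\sigma-\tfrac12\sigma\big)\cD_\alpha+\cD^\gamma\sigma\,M_{\alpha\gamma}~,
\qquad \delta_\sigma W^I_\alpha=\tfrac32\sigma W^I_\alpha~,\qquad \delta_\sigma S_0=\sigma S_0~,
\end{equation}
where $M_{\alpha\gamma}W_\beta=\frac12(\ve_{\beta\alpha}W_\gamma+\ve_{\beta\gamma}W_\alpha)$. It follows that
\begin{equation}
\delta_\sigma(\cD_\alpha W_\beta)=(\sigma+\bar\sigma)\cD_\alpha W_\beta
+\tfrac32\cD_\alpha\sigma\,W_\beta+\tfrac12\cD_\beta\sigma\,W_\alpha
+\tfrac12\ve_{\beta\alpha}\cD^\gamma\sigma\,W_\gamma~.
\label{dX}
\end{equation}
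The inhomogeneous terms cancel in the antisymmetric part, and the symmetric part is \eqref{df}.

A superfield $U$ is primary of weight $(p,p')$ if $\delta_\sigma U=(p\sigma+p'\bar\sigma)U$. The operator $\bar\Delta=-\frac14(\bar\cD^2-4R)$ maps a primary Lorentz scalar of weight $(p,1)$ to a covariantly chiral primary of weight $(p+2,0)$. Chiral and full superspace integrals are super-Weyl invariant for integrands of weight $(3,0)$ and $(1,1)$, respectively.

The full superspace integral of $U$ equals the chiral integral of $\bar\Delta U$. The component Lagrangian of a chiral integrand $\Phi$ is the lowest component of $-\frac14\cD^2\Phi$, plus terms with fewer spinor derivatives of $\Phi$ multiplied by supergravity fields \cite{Ideas}.

\section{The composite compensator}\label{appB}

Here we construct the superfield \eqref{UW}. We work in conformal superspace \cite{Butter}, coupled to Yang-Mills multiplets as in \cite{KYY}, and in this appendix $\nabla_A$ denotes its covariant derivatives. A superfield is primary if it is annihilated by the special conformal generator $K_a$ and by the $S$-supersymmetry generators $S^\alpha$ and $\bar S^\ad$. Upon reduction to the geometry of Appendix~\ref{appA}, a real primary scalar of dimension two becomes a super-Weyl primary of weight $(1,1)$.

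We need the following relations and their conjugates, which hold in any background:
\begin{gather}
[K_a,\nabla_b]=2\eta_{ab}\mathbb D+2M_{ab}~,\qquad
[K_{\alpha\ad},\nabla_\beta]\propto\ve_{\alpha\beta}\bar S_\ad~,\qquad
[\bar S^\bd,\nabla_{\alpha\ad}]=k\,\delta^\bd_\ad\nabla_\alpha~,\nonumber\\
\{S_\alpha,\bar S_\ad\}\propto K_{\alpha\ad}~,\qquad
\{S_\alpha,S_\beta\}=0~,\qquad [K_a,S_\alpha]=0~.
\label{alg}
\end{gather}
Here $\mathbb D$ is the dilatation generator and $k$ is a non-zero constant.

The field strength $W^I_\alpha$ is primary of dimension $3/2$. By the second relation in \eqref{alg}, $K_a$ annihilates $X^I$ and $\bar X^I$, and hence also the dimension-two scalar $\rho$ of \eqref{rho}. The first relation then gives $K_a\nabla_b\ln\rho=4\eta_{ab}$. Thus $\nabla_a\ln\rho$ can serve in the usual way as a Weyl connection, and we put
\begin{equation}
\hat\nabla_aW^I_\beta:=\nabla_aW^I_\beta-\frac14(\nabla^b\ln\rho)\,K_b\nabla_aW^I_\beta~.
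\end{equation}
The superfield $K_b\nabla_aW^I_\beta$ is a linear combination of the $W^I_\gamma$ with constant coefficients. Therefore $K_c\hat\nabla_aW^I_\beta=0$.

Next introduce the matrices
\begin{equation}
Y^I:=\frac{1}{2\rho^4}\Big(|D|^2D^I+\bar u^{IJ}\tilde X^J\Big)~,\qquad \tr(Y^IX^I)=1~,
\end{equation}
and the spinor
\begin{equation}
\bar\chi_\ad:=k^{-1}\,(Y^I)_\beta{}^\alpha\,\hat\nabla_{\alpha\ad}W^{I\beta}~,
\end{equation}
with conjugate $\chi_\alpha$. These spinors are gauge invariant, have dimension $1/2$ and are annihilated by $K_a$. When $S$ or $\bar S$ acts on $\bar\chi$, every term retains an odd factor $W$ or $\nabla_aW$ unless the generator acts on $\nabla_aW$. By \eqref{alg} and the chirality of $W$,
\[
\bar S^\bd\nabla_{\alpha\ad}W^{I\beta}=k\,\delta^\bd_\ad\,(X^I)_\alpha{}^\beta~,\qquad
S^\gamma\nabla_{\alpha\ad}W^{I\beta}=0~.
\]
Consequently
\begin{equation}
\bar S^\bd\bar\chi_\ad\approx\delta^\bd_\ad~,\qquad S^\beta\bar\chi_\ad\approx0~,
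\label{shift}
\end{equation}
together with the conjugate relations. So $\chi$ behaves as a Goldstino for $S$-supersymmetry, and we may use it as the gaugino is used for ordinary supersymmetry in \cite{CFTVP,K18}.

Consider
\begin{equation}
Z:=S^2\bar S^2\big(\chi^2\bar\chi^2\rho\big)~.
\end{equation}
The expression in brackets is annihilated by $K_a$. The four generators $S^\alpha,\bar S^\ad$ preserve the space of such superfields and anticommute on it. Each of them therefore annihilates $Z$, and $Z$ is primary. It is also a gauge-invariant Lorentz scalar of dimension two and zero $R$-charge.

A term of $Z$ is free of odd factors only if the four generators act on the four spinors, one on each. By \eqref{shift}, $Z\approx k'\rho$ for a non-zero numerical constant $k'$. Hence
\begin{equation}
\Ups_W:={\rm Re}\,(Z/k')
\end{equation}
has the properties \eqref{UW}. It is a polynomial in $\rho^{\pm1}$ and in finitely many covariant derivatives of $W$ and $\bar W$, so it is smooth wherever $\rho>0$.

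\section{Invariants near a BPS configuration}\label{appC}

Since the Lorentz group is not compact, a configuration whose invariants are close to $(b,0)$ need not itself be close to $X_b$. We show that there is always another configuration, with the same invariants, which is close to $X_b$.

Write $f^I=\vec z^{\,I}\cdot\vec\sigma$ with $\vec z^{\,I}\in\mathbb C^3$. Then
\begin{equation}
g^{IJ}:=D^ID^J-u^{IJ}=\vec z^{\,I}\cdot\vec z^{\,J}~,\qquad
v^{IJK}=2\ri\det\big(\vec z^{\,I},\vec z^{\,J},\vec z^{\,K}\big)~.
\end{equation}
Thus $g$ has rank at most three, and
\begin{equation}
v^{I_1I_2I_3}\,v^{J_1J_2J_3}=-4\det\big(g^{I_rJ_s}\big)_{r,s=1}^3~.
\label{vv}
\end{equation}
In particular, $g$ determines $v$ up to an overall sign.

Take any sequence of attainable pairs $(D,q)$ tending to $(b,0)$, so that $g\to bb^{\rm T}$. By the Autonne-Takagi factorisation \cite{HJ}, a complex symmetric matrix equals $U\Sigma U^{\rm T}$, where $U$ is unitary and $\Sigma$ is the diagonal matrix of its singular values. We may therefore write
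\begin{equation}
g=y_1y_1^{\rm T}+y_2y_2^{\rm T}+y_3y_3^{\rm T}~,\qquad y_r\in\mathbb C^n~,
\end{equation}
where $|y_1|^2\leq|y_2|^2\leq|y_3|^2$ are the three largest singular values of $g$, padded with zeros if $n<3$.

Singular values are continuous and $bb^{\rm T}$ has rank at most one. Hence $y_1,y_2\to0$ and $y_3y_3^{\rm T}\to bb^{\rm T}$. Choose the sign of $y_3$ so that $y_3\to-b$. By \eqref{vv}, the sign of $y_1$ can then be chosen so that the matrices $f^I=y^I_1\sigma_1+y^I_2\sigma_2+y^I_3\sigma_3$ reproduce $v$ as well as $g$. These configurations have the prescribed invariants and tend to $X_b$, as required.

\begin{footnotesize}
\begin{thebibliography}{99}

\bibitem{K19}
S.~M.~Kuzenko, ``Superconformal vector multiplet self-couplings and generalised Fayet-Iliopoulos terms,'' Phys.\ Lett.\ B {\bf 795}, 37 (2019) [arXiv:1904.05201].

\bibitem{CFTVP}
N.~Cribiori, F.~Farakos, M.~Tournoy and A.~Van Proeyen, ``Fayet-Iliopoulos terms in supergravity without gauged R-symmetry,'' JHEP {\bf 1804}, 032 (2018) [arXiv:1712.08601].

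\bibitem{K18}
S.~M.~Kuzenko, ``Taking a vector supermultiplet apart: Alternative Fayet-Iliopoulos-type terms,'' Phys.\ Lett.\ B {\bf 781}, 723 (2018) [arXiv:1801.04794].

\bibitem{BLST}
I.~Bandos, K.~Lechner, D.~Sorokin and P.~K.~Townsend, ``ModMax meets Susy,'' JHEP {\bf 2110}, 031 (2021) [arXiv:2106.07547].

\bibitem{K21}
S.~M.~Kuzenko, ``Superconformal duality-invariant models and $\cN=4$ SYM effective action,'' arXiv:2106.07173.

\bibitem{KS}
S.~M.~Kuzenko and J.~C.~Stirling, ``New duality-invariant models for nonlinear supersymmetric electrodynamics,'' JHEP {\bf 2312}, 041 (2023) [arXiv:2308.07113].

\bibitem{ADFT}
I.~Antoniadis, J.-P.~Derendinger, F.~Farakos and G.~Tartaglino-Mazzucchelli, ``New Fayet-Iliopoulos terms in $\cN=2$ supergravity,'' arXiv:1905.09125.

\bibitem{Dav}
A.~Davgadorj, ``Compensator-free $\cN=2$ extension of ModMax and scalar propagation,'' arXiv:2610.23447.

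\bibitem{Ideas}
I.~L.~Buchbinder and S.~M.~Kuzenko, {\it Ideas and Methods of Supersymmetry and Supergravity, Or a Walk Through Superspace}, IOP, Bristol, 1998.

\bibitem{DP}
S.~Deser and R.~Puzalowski, ``Supersymmetric nonpolynomial vector multiplets and causal propagation,'' J.\ Phys.\ A {\bf 13}, 2501 (1980).

\bibitem{CF}
S.~Cecotti and S.~Ferrara, ``Supersymmetric Born-Infeld Lagrangians,'' Phys.\ Lett.\ B {\bf 187}, 335 (1987).

\bibitem{Brandt}
F.~Brandt, ``Local BRST cohomology in minimal D=4, N=1 supergravity,'' Annals Phys.\ {\bf 259}, 253 (1997) [hep-th/9609192].

\bibitem{CNS}
H.~R.~Christiansen, C.~N\'u\~nez and F.~A.~Schaposnik, ``Uniqueness of Bogomol'nyi equations and Born-Infeld like supersymmetric theories,'' hep-th/9807197.

\bibitem{GSS}
S.~Gonorazky, F.~A.~Schaposnik and G.~Silva, ``Supersymmetric non-Abelian Born-Infeld theory,'' hep-th/9812094.

\bibitem{ACM}
B.~Assel, D.~Cassani and D.~Martelli, ``Supersymmetric counterterms from new minimal supergravity,'' arXiv:1410.6487.

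\bibitem{BCO}
J.~M.~Ball, J.~C.~Currie and P.~J.~Olver, ``Null Lagrangians, weak continuity, and variational problems of arbitrary order,'' J.\ Funct.\ Anal.\ {\bf 41}, 135 (1981).

\bibitem{BFNS}
R.~Barbieri, S.~Ferrara, D.~V.~Nanopoulos and K.~S.~Stelle, ``Supergravity, R invariance and spontaneous supersymmetry breaking,'' Phys.\ Lett.\ B {\bf 113}, 219 (1982).

\bibitem{KSe}
Z.~Komargodski and N.~Seiberg, ``Comments on the Fayet-Iliopoulos term in field theory and supergravity,'' JHEP {\bf 0906}, 007 (2009) [arXiv:0904.1159].

\bibitem{HT}
P.~S.~Howe and R.~W.~Tucker, ``Scale invariance in superspace,'' Phys.\ Lett.\ B {\bf 80}, 138 (1978).

\bibitem{Butter}
D.~Butter, ``N=1 conformal superspace in four dimensions,'' Annals Phys.\ {\bf 325}, 1026 (2010) [arXiv:0906.4399].

\bibitem{KYY}
T.~Kugo, R.~Yokokura and K.~Yoshioka, ``Component versus superspace approaches to D=4, N=1 conformal supergravity,'' PTEP {\bf 2016}, 073B07 (2016) [arXiv:1602.04441].

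\bibitem{HJ}
R.~A.~Horn and C.~R.~Johnson, {\it Matrix Analysis}, 2nd edition, Cambridge University Press, 2013, section 4.4.

\end{thebibliography}
\end{footnotesize}

\end{document}
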